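\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\rra}{\rightrightarrows}

\begin{document}

\title{Lie 2-groupoids and their stacks of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zhu's theorem that stacky Lie groupoids
correspond one-to-one to Lie 2-groupoids modulo 1-Morita equivalence,
including its \'etale version. The stacky groupoid of a Lie 2-groupoid is
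built from continuous paths, so its structure maps and coherence laws are
those of concatenation. In the other direction, a chart through the
identity section is obtained by multiplying finitely many cut-off
coordinate charts.
\end{abstract}

\tableofcontents

\section{Introduction}

Higher groupoids enter Lie theory as soon as one integrates objects more
general than Lie algebras. The string Lie 2-algebra integrates to a
simplicial manifold \cite{hen}. A Lie algebroid, which need not come from
any Lie groupoid, integrates to a groupoid whose arrows form an \'etale
stack \cite{tz}. These two answers are written in different languages.

The first language is simplicial. Write $\Delta[m]$ for the standard
simplex and $\Lambda[m,j]$ for the union of its proper faces that contain
the vertex $j$.

\begin{defi}[\cite{hen,z06}]
A \emph{Lie 2-groupoid} is a simplicial manifold $X$ whose restriction maps
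\[ X_m\to\hom(\Lambda[m,j],X),\qquad 0\le j\le m, \]
are surjective submersions for $m=1,2$ and isomorphisms for $m\ge3$. It is
\emph{2-\'etale} if the three maps with $m=2$ are \'etale.
\end{defi}

In the second language, a \emph{stacky Lie (SLie) groupoid} $\cG\rra M$
has a manifold of objects and a differentiable stack of arrows, and it
satisfies the groupoid laws up to coherent 2-morphisms (Definition
\ref{def:slie}). It is a \emph{W-groupoid} if $\cG$ is \'etale. Zhu proved
that the two languages describe the same objects, provided that Lie
2-groupoids are identified along the Morita equivalences that fix $X_0$.
These are called 1-Morita equivalences (Definition \ref{def:morita}).

\begin{thm}[Zhu \cite{z06}]\label{thm:main}
Isomorphism classes of SLie groupoids are in bijection with 1-Morita
equivalence classes of Lie 2-groupoids. This bijection restricts to one
between the classes of W-groupoids and those of 2-\'etale Lie 2-groupoids.
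\end{thm}

The proofs known to us are the one in \cite{z06} and its published revision
\cite{z09}, which also treats categories other than manifolds. Their method
is carried further in \cite{li}. They encode a Lie 2-groupoid by ternary
multiplications of triangles and translate these into bibundles between Lie
groupoids. Two steps are particularly long, and they suggest two questions.
\begin{itemize}
\item Starting from $X$, must one build the groupoid of bigons, its
actions, the associator, the unit constraints and the inverse out of horn
fillers, and then verify each coherence law?
\item Starting from $\cG$, must one glue germs of manifolds and extend
cocycles of bisections in order to lift the identity section to a chart?
\end{itemize}

We show that neither is necessary. For the first step, let $T$ be a test
manifold, take the continuous paths between vertices in the geometric
realization of the simplicial set $C^\infty(T,X)$, and stackify in $T$.
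Paths can be concatenated and reversed, and every coherence law holds
because an interval is convex. It remains to recover $X$ from this stack,
which takes one approximation lemma, applied in dimensions $1$, $2$ and $3$
(Section \ref{sec:paths}). For the second step, we cut off coordinate
charts along the identity section and multiply them in $\cG$. No cocycle
condition arises, and the \'etale case follows by taking an orthogonal
complement (Section \ref{sec:good}). As a result the proof uses no
bibundles, no description of Lie 2-groupoids by finite data, and no general
theory of hypercovers.

We quote three general results, each stated where it is used: Milnor's
comparison of a Kan complex with its realization, the universal property of
stackification, and the covering dimension of a manifold. We assume no
result of \cite{z06,z09}, nor Duskin's characterization of the nerves of
bigroupoids \cite{dus}, nor a coherence theorem.

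\medskip\noindent\textbf{Sources.}
The notion of a good chart and the first three layers of the nerve are
Zhu's. The nerve in Section \ref{sec:nerve} is that of Street and Duskin,
and the horn filling there is the easy half of \cite{dus}. Lemma
\ref{lem:unique} adapts the known argument that this nerve is fully
faithful \cite{bfb,ker}. The bigroupoid of paths in a space is described in
\cite{hkk}, and paths in a geometric realization are used to model 2-types
in \cite{ms}. Passing to stalks \cite{jar} and carrying a multiplication
through stackification \cite{noo} are standard. Behind our construction is
the familiar view of $X$ as a presentation of a 2-stack \cite{pri},
although no higher stacks appear below. Section \ref{sec:good} borrows
Gromov's composition of sprays \cite{gro}. Our contribution is the use of
paths and sprays to remove the two steps above.

\section{Lie 2-groupoids}

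Manifolds are smooth and of constant finite dimension. Manifolds of objects
($M$ and $X_0$) are Hausdorff and second countable. The other manifolds
need not be, but the proofs are the same if one requires this of them too.

For a manifold $T$, let $X(T)$ be the simplicial set of smooth maps
$T\to X_n$. For a simplicial set $S$, we read $\hom(S,X)$ as the functor
$T\mapsto\hom(S,X(T))$, and we identify a manifold with the functor it
represents. A statement about data over $T$ holds \emph{locally} if it
holds after restriction to each member of some open cover of $T$. Thus, if
$X$ is a Lie 2-groupoid, every horn in $X(T)$ can be filled locally, and
horns of dimension at least $3$ have unique fillers.

\begin{lemma}\label{lem:low}
A simplicial map of Lie 2-groupoids that is an isomorphism in degrees
$0,1,2$ is an isomorphism.
\end{lemma}
\begin{proof}
For $m\ge3$ we have $X_m\cong\hom(\Lambda[m,0],X)$, and the right side
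involves only degrees below $m$. Use induction on $m$.
\end{proof}

Milnor's theorem says that, for a simplicial set $K$, the inclusion
$K\to\operatorname{Sing}|K|$ is a weak equivalence (\cite{mil},
\cite[Tag 0142]{ker}). When $K$ is Kan, an equivalent statement is that $K$
is a strong deformation retract of $\operatorname{Sing}|K|$. We need the
following local consequence.

\begin{lemma}\label{lem:approx}
Let $X$ be a Lie 2-groupoid, let $\beta:\partial\Delta[n]\to X(T)$ be a
simplicial map, and let $f:|\Delta[n]|\to|X(T)|$ be a continuous extension
of $|\beta|$. Then locally there is an $n$-simplex $\sigma$ with boundary
$\beta$ such that $f$ is homotopic to $|\sigma|$ relative to the boundary.
\end{lemma}
\begin{proof}
Fix a point of $T$, and let $K=\varinjlim X(T')$, where $T'$ runs over its
open neighborhoods. If a simplicial set $B$ is finite, that is, has
finitely many nondegenerate simplices, then $\hom(B,-)$ commutes with this
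filtered colimit. In particular $K$ is Kan. The image of $f$ in
$\operatorname{Sing}|K|$ has its boundary in $K$. The deformation
retraction therefore gives a homotopy $H$ in $|K|$, relative to the
boundary, from this image to a simplex $\sigma$ of $K$.

By compactness, $f$ lands in $|A|$ for some finite $A\subset X(T)$, and $H$
lands in $|B|$ for some finite $B\subset K$ containing $\sigma$ and the
image of $A$. The inclusion of $B$ lifts to a map $B\to X(T')$ for some
$T'$. After shrinking $T'$, the composite $A\to B\to X(T')$ is the
restriction map. The images of $\sigma$ and $H$ under $B\to X(T')$ are as
required.
\end{proof}

\section{SLie groupoids}

Stacks are categories fibred in groupoids over manifolds that satisfy
descent for open covers; see \cite[\S2]{bnz}. A map $Q\to\cG$ from a
manifold is a \emph{representable submersion} (respectively
\emph{\'etale}) if its base change along every map from a manifold is a
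submersion (respectively an \'etale map) of manifolds. It is an
\emph{epimorphism} if every object of $\cG$ is locally isomorphic to one in
its image. A \emph{chart} is a representable submersion that is an
epimorphism. A stack is \emph{differentiable} (respectively \emph{\'etale})
if it has a chart (respectively an \'etale chart).

\begin{lemma}\label{lem:rep}
Let $f:Q\to\cG$ and $\pi:U\to\cG$ be maps from manifolds to a stack, with
$\pi$ an epimorphism. If $Q\times_\cG U\to U$ is a submersion (respectively
an \'etale map) of manifolds, then $f$ is a representable submersion
(respectively \'etale).
\end{lemma}
\begin{proof}
Every map $T\to\cG$ factors locally through $\pi$. So, locally on $T$, the
map of sheaves $Q\times_\cG T\to T$ is a base change of
$Q\times_\cG U\to U$. These open pieces glue to a manifold.
\end{proof}

A map $q:\cP\to\cG$ from a category fibred in groupoids to a stack is a
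\emph{stackification} if every object of $\cG$ is locally isomorphic to one
in the image, every arrow $qp\to qp'$ is locally in the image, and two
arrows $p\to p'$ with the same image agree locally. Every $\cP$ has a
stackification. For any stackification $q$ and any stack $\cH$, composition
with $q$ is an equivalence of categories
\begin{equation}\label{eq:univ}
\operatorname{Hom}(\cG,\cH)\xrightarrow{\ \sim\ }\operatorname{Hom}(\cP,\cH);
\end{equation}
see \cite{sp} or \cite[\S2.2]{bnz}. It is immediate from the definition
that a fibre product of stackifications over a manifold is a
stackification.

In formulas, $g,h,k$ are objects of $\cG(T)$, and $e$ is the unit at the
point of $M(T)$ dictated by the context. For arrows in $\cG(T)$ we write
$\alpha\circ\beta$ for composition and $\alpha\cdot\beta$ for
multiplication.

\begin{defi}\label{def:slie}
An \emph{SLie groupoid} $\cG\rra M$ consists of
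\begin{enumerate}
\item a differentiable stack $\cG$ and maps $\bs,\bt:\cG\to M$ whose
composites with a chart (hence with any chart) are surjective submersions;
\item a multiplication $\cG\times_{\bs,M,\bt}\cG\to\cG$, a unit
$e:M\to\cG$ and an equivalence $g\mapsto g^{-1}$ of $\cG$, with the usual
sources and targets;
\item 2-morphisms $a:(gh)k\to g(hk)$, $b_l:eg\to g$ and $b_r:ge\to g$.
\end{enumerate}
We require that 2-morphisms $g^{-1}g\to e$ and $gg^{-1}\to e$ exist, and
that
\begin{align}
a\circ a&=(1\cdot a)\circ a\circ(a\cdot1)&&:((gh)k)l\to g(h(kl)),
  \tag{P}\label{P}\\
b_l\circ a&=b_l\cdot1&&:(eg)h\to gh,\tag{U1}\label{U1}\\
(1\cdot b_l)\circ a&=b_r\cdot1&&:(ge)h\to gh,\tag{U2}\label{U2}\\
(1\cdot b_r)\circ a&=b_r&&:(gh)e\to gh,\tag{U3}\label{U3}\\
b_l&=b_r&&:ee\to e.\tag{U4}\label{U4}
\end{align}
A \emph{W-groupoid} is an SLie groupoid whose stack $\cG$ is \'etale.

An \emph{isomorphism} of SLie groupoids consists of a diffeomorphism of the
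bases, by which we identify them, an equivalence $F:\cG\to\cG'$ preserving
$\bs$ and $\bt$, and 2-morphisms $\phi:Fg\cdot Fh\to F(gh)$ and
$\phi_0:e\to Fe$ such that
\begin{equation}\label{eq:hom}
\begin{gathered}
Fa\circ\phi\circ(\phi\cdot1)=\phi\circ(1\cdot\phi)\circ a,\\
Fb_l\circ\phi\circ(\phi_0\cdot1)=b_l,\qquad
Fb_r\circ\phi\circ(1\cdot\phi_0)=b_r.
\end{gathered}
\end{equation}
\end{defi}

Section \ref{sec:axioms} compares this list with the wording of \cite{z06}.
Multiplication by $g$ on either side is an equivalence between the
appropriate fibres of $\bt$ or $\bs$, since multiplication by $g^{-1}$ is a
quasi-inverse. Hence $\alpha\mapsto1_g\cdot\alpha$ and
$\alpha\mapsto\alpha\cdot1_g$ are bijective on hom-sets. We call this
property \emph{cancellation}.

\subsection{Good charts}\label{sec:good}

A \emph{good chart} of an SLie groupoid is a chart $\pi:U\to\cG$ together
with a smooth map $u:M\to U$ such that $\pi u=e$. It is enough to have
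$\pi u\cong e$. Indeed, $u$ is then a section of $\bs\pi$, so it is
injective. We may therefore redefine the functor $\pi$ on each object
$u(x)$ to be $e(x)$, conjugating arrows by the given isomorphism.

\begin{prop}\label{prop:good}
Every SLie groupoid has a good chart, and every W-groupoid has a good
\'etale chart.
\end{prop}

\begin{proof}
Fix a chart $\pi_0:U_0\to\cG$, \'etale in the case of a W-groupoid. Put
$n=\dim M$ and $c=\dim U_0-n$.

Call a map $f:Q\to\cG$ from a manifold \emph{submersive at} $y\in Q$ if the
projection $J:Q\times_\cG U_0\to U_0$ is a submersion at some point above
$y$. It is then a submersion at every point above $y$. Indeed, two such
points differ by an arrow of the Lie groupoid $U_0\times_\cG U_0\rra U_0$,
and a local bisection through this arrow acts on the domain and the target
of $J$ by local diffeomorphisms that $J$ intertwines. The points where $f$
is submersive form an open set, on which $f$ is a representable submersion
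by Lemma \ref{lem:rep}. By the chain rule, $f$ is submersive at $y$ as soon
as its restriction to a submanifold through $y$ is.

A \emph{spray} is a map $\psi:M\times\R^r\to\cG$ with $\bs\psi(x,v)=x$ and
$\psi|_{M\times0}\cong e$. It \emph{dominates} at $x$ if it is submersive
at $(x,0)$. We construct a spray that dominates everywhere.

\smallskip\noindent\emph{Cutting off.}
Locally $e$ lifts to a section of the submersion $\bs\pi_0$. Fibre
coordinates centered on this section give, over a small open set
$V\subset M$, an \'etale map $\chi:V\times\R^c\to U_0$ with
\[ \bs\pi_0\chi(x,v)=x,\qquad \pi_0\chi|_{V\times0}\cong e|_V. \]
The existence of such a map passes to open subsets and to disjoint unions.
Every open cover of an $n$-manifold has an open refinement consisting of
$n+1$ families of pairwise disjoint sets \cite[Ch.~I]{ghv}. So $M$ is
covered by open sets $V_0,\dots,V_n$ that carry such maps $\chi_i$. Let
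$(\rho_i)$ be a partition of unity with
$\operatorname{supp}\rho_i\subset V_i$, and set
\[
\psi_i(x,v)=\begin{cases}
\pi_0\chi_i(x,\rho_i(x)v),&x\in V_i,\\
e(x),&x\notin\operatorname{supp}\rho_i.
\end{cases}
\]
These two maps are isomorphic on the overlap of their domains. As there are
only two open sets, they glue to a map $\psi_i:M\times\R^c\to\cG$. It is a
spray, and it dominates wherever $\rho_i\ne0$.

\smallskip\noindent\emph{Multiplying.}
If $\psi$ and $\psi'$ are sprays, then so is
\[ (x,v,v')\longmapsto\psi'\bigl(\bt\psi(x,v),v'\bigr)\cdot\psi(x,v). \]
Its restrictions to $v'=0$ and to $v=0$ are isomorphic to $\psi$ and to
$\psi'$, so it dominates wherever either factor does. Multiplying
$\psi_0,\dots,\psi_n$ in this way gives a spray $\psi:M\times\R^r\to\cG$,
with $r=(n+1)c$, that dominates everywhere. It is a representable
submersion on an open set $O\supset M\times0$. Thus
$O\sqcup(U_0\times\R^{r-c})$, with the zero section as $u$, is a good
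chart. The factor $\R^{r-c}$ only equalizes the dimensions.

\smallskip\noindent\emph{The \'etale case.}
If $\pi_0$ is \'etale, the local lifts of $\psi|_O$ to $U_0$ are
submersions, and any two differ locally by a local diffeomorphism of $U_0$.
The kernels of their differentials along $M\times0$ therefore form a vector
bundle of rank $r-c$ on $M$. It lies in the trivial bundle $M\times\R^r$
because $\bs\psi(x,v)=x$. Let $E\subset M\times\R^r$ be its orthogonal
complement. Along the zero section, the tangent spaces of $E$ are
complementary to these kernels. So $\psi|_E$ is \'etale on a neighborhood
$O'$ of the zero section, and $O'\sqcup U_0$ is a good \'etale chart.
\end{proof}

\section{From SLie groupoids to Lie 2-groupoids}\label{sec:nerve}

To a good chart $\pi:U\to\cG$ we attach a simplicial object $N(\cG,\pi)$,
its \emph{nerve}.

\begin{thm}\label{thm:nerve}
The nerve of an SLie groupoid with a good chart is a Lie 2-groupoid. It is
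2-\'etale if the chart is \'etale.
\end{thm}

\subsection{The construction of the nerve}

We regard elements of $U(T)$ as objects of $\cG(T)$ by means of $\pi$. An
$n$-simplex of $N=N(\cG,\pi)$ over $T$ consists of
\[
x_i\in M(T),\qquad g_{ij}\in U(T),\qquad
\mu_{ijk}:g_{ij}g_{jk}\to g_{ik}\ \text{ in }\cG(T)
\qquad(0\le i\le j\le k\le n),
\]
with $\bt g_{ij}=x_i$ and $\bs g_{ij}=x_j$, such that
\begin{gather}
g_{ii}=u(x_i),\qquad\mu_{iij}=b_l,\qquad\mu_{ijj}=b_r,\label{eq:norm}\\
\mu_{ikl}\circ(\mu_{ijk}\cdot1)=\mu_{ijl}\circ(1\cdot\mu_{jkl})\circ a
\qquad(i\le j\le k\le l).\label{eq:tet}
\end{gather}
Monotone maps act by reindexing. The conditions \eqref{eq:norm} are
consistent by \eqref{U4}. Given them, equation \eqref{eq:tet} holds for
$i=j$, $j=k$ and $k=l$, by \eqref{U1}, \eqref{U2} and \eqref{U3}
respectively and the naturality of $b_l,b_r$. So only data and equations
with strictly increasing indices matter. In particular
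\[ N_0=M,\qquad N_1=U,\qquad N_2=(U\times_MU)\times_\cG U. \]
This construction does not use that $\pi$ is a chart, or that $\cG$ is
differentiable.

\subsection{Proof that the nerve is a Lie 2-groupoid}

\noindent\emph{Dimension 1.} The horn maps are the surjective submersions
$\bs\pi$ and $\bt\pi$. Hence the spaces $\hom(\Lambda[2,j],N)$, which are
fibre products of two copies of $U$ over $M$, are manifolds.

\smallskip\noindent\emph{Dimension 2.} Arrows $gh\to k$ correspond
naturally to arrows $h\to g^{-1}k$, and also to arrows $g\to kh^{-1}$. So
for $j=0,1,2$ the map $N_2\to\hom(\Lambda[2,j],N)$ is the base change of
$\pi$ along
\[ (g,k)\mapsto g^{-1}k,\qquad(g,h)\mapsto gh,\qquad(h,k)\mapsto kh^{-1}, \]
respectively. It is a surjective submersion of manifolds, and it is \'etale
if $\pi$ is.

\smallskip\noindent\emph{Dimension 3.} A horn specifies all the edges and
three of the four arrows $\mu$ in \eqref{eq:tet}. By cancellation, the
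equation has exactly one solution for the fourth.

\smallskip\noindent\emph{Dimension 4.} A horn specifies all the data and
imposes four of the five equations \eqref{eq:tet}. The arrows $\mu$ give an
isomorphism from each bracketing of $g_{01}g_{12}g_{23}g_{34}$ to $g_{04}$.
Place $g_{04}$ at the center of the pentagon \eqref{P}, so that these
isomorphisms divide it into five triangles. By cancellation and the
naturality of $a$, each triangle commutes exactly when one of the five
equations holds. In the order in which the arrows are applied, the indices
are $0234$, $0124$ along the left side of \eqref{P}, and $0123$, $0134$,
$1234$ along the right side. The pentagon commutes and all arrows are
invertible, so any four of the equations imply the fifth.

\smallskip\noindent\emph{Higher dimensions.} A horn of dimension at least
$5$ already contains all the data and all the equations.

\smallskip\noindent\emph{Representability.} Choose the edges $g_{0j}$ with
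a common target, and then a filler of each horn $(g_{0j},g_{0k})$ with
$0<j<k\le n$. The equations with indices $0jkl$ determine the remaining
arrows $\mu_{jkl}$, as in dimension $3$. The equations with indices $ijkl$,
$i>0$, follow as in dimension $4$. Thus $N_n$ is obtained from the $n$-fold
fibre power of $\bt\pi:U\to M$ by $\binom n2$ successive base changes of
the submersion $N_2\to\hom(\Lambda[2,0],N)$. It is therefore a manifold,
and the simplicial operators are smooth by the Yoneda lemma. This proves
Theorem \ref{thm:nerve}.\qed

\medskip
We call a Lie 2-groupoid \emph{a nerve of $\cG$} if it is isomorphic to
$N(\cG,\pi)$ for some good chart $\pi$.

\section{From Lie 2-groupoids to SLie groupoids}\label{sec:paths}

\begin{thm}\label{thm:paths}
Every Lie 2-groupoid $X$ is a nerve of an SLie groupoid $\cG\rra X_0$. If
$X$ is 2-\'etale, then $\cG$ is a W-groupoid.
\end{thm}

\subsection{The stack of paths}

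For a topological space $Y$, let $\Pi Y$ be the following groupoid. Its
objects are the paths $p:[0,1]\to Y$. Its arrows are the homotopies with
fixed end points, taken up to homotopy relative to the boundary of the
square. Put $\bt p=p(0)$ and $\bs p=p(1)$. Concatenation $pp'$ (first $p$,
then $p'$) and reversal $p^{-1}$ are functors, and constant paths serve as
units. Linear interpolation shows:
\begin{equation}\label{C}
\parbox{0.8\textwidth}{\emph{If $Y$ is a convex subset of a Euclidean
space, there is exactly one arrow between any two paths with the same end
points.}}\tag{C}
\end{equation}

Any $n$ composable paths are the images of the unit segments of $[0,n]$
under a single map $[0,n]\to Y$. Define $a$, $b_l$, $b_r$ and the arrows
$p^{-1}p\to e$, $pp^{-1}\to e$ as the images of the unique such arrows in
$\Pi[0,n]$. They are preserved by continuous maps. They are natural,
because each is represented by a fixed homotopy in $[0,n]$ followed by a
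map that depends continuously on the paths. The identities \eqref{P} and
\eqref{U1}--\eqref{U4} hold in $\Pi[0,n]$ by \eqref{C}, and therefore in
$\Pi Y$.

Now let $M=X_0$, and let
\[ \cP(T)\subset\Pi|X(T)| \]
be the full subgroupoid of paths whose end points are vertices. This is a
presheaf of groupoids. It has maps $\bs,\bt:\cP\to M$, and it carries all
the structure above.

Let $q:\cP\to\cG$ be its stackification. Apply \eqref{eq:univ} to $q$ and
to its fibre powers over $M$. Source, target, concatenation and reversal
extend to $\cG$, with a natural isomorphism $qp\cdot qp'\cong q(pp')$ that
we use as an identification. The unit is $q$ of the constant path. The
2-morphisms above extend uniquely, and they satisfy the same identities
because \eqref{eq:univ} is faithful. Reversal is an involution of $\cP$, so
it gives an equivalence of $\cG$. Thus $\cG\rra M$ satisfies everything in
Definition \ref{def:slie} except, so far, item 1.

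\subsection{Proof that $X$ is a nerve of $\cG$}

An edge of $X(T)$ is a path in $|X(T)|$, and a degenerate edge is a
constant path. This defines $\pi:X_1\to\cG$ with $\pi s_0=e$, so we can
form $N=N(\cG,\pi)$ with $u=s_0$.

Let $[ij]$ be the linear path from the vertex $i$ to the vertex $j$ of
$|\Delta[n]|$. To $\sigma\in X_n(T)$ assign its edges $g_{ij}$ and the
arrows $\mu_{ijk}$ obtained by applying $|\sigma|$, and then $q$, to the
unique arrows $[ij][jk]\to[ik]$. By \eqref{C}, equations \eqref{eq:norm}
and \eqref{eq:tet} already hold in $\Pi|\Delta[n]|$. Simplicial operators
induce affine maps of simplices, so we obtain a simplicial map
\[ \Phi:X\to N, \]
which is the identity in degrees $0$ and $1$.

\begin{lemma}\label{lem:123}
The map $\pi$ is an epimorphism, and $\Phi:X_2\to N_2$ is an isomorphism of
sheaves.
\end{lemma}

\begin{proof}
Every object of $\cG$ comes locally from a path between vertices. By Lemma
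\ref{lem:approx} with $n=1$, this path is locally homotopic to an edge. So
$\pi$ is an epimorphism.

The linear homotopy from $[01][12]$ to $[02]$ is a quotient map
$[0,1]^2\to|\Delta[2]|$. It collapses each of two opposite sides to a point
and makes no other identifications. Hence, if $g,h,k$ are the edges
$01,12,02$ of a map $\partial\Delta[2]\to X(T)$, the arrows $gh\to k$ of
$\cP(T)$ are the same as the continuous extensions $|\Delta[2]|\to|X(T)|$,
up to homotopy relative to the boundary. An arrow $gh\to k$ of $\cG(T)$
comes locally from such an extension. By Lemma \ref{lem:approx} with $n=2$,
it comes locally from a 2-simplex. So $X_2\to N_2$ is locally surjective.

Suppose that $\sigma,\tau\in X_2(T)$ have the same image. Then they have
the same boundary, and locally $|\sigma|$ and $|\tau|$ are homotopic
relative to it. Define $\beta:\partial\Delta[3]\to X(T)$ by taking the
boundary of $s_0\sigma$ and replacing its $0$th face $\sigma$ by $\tau$.
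Locally $|\beta|$ is homotopic to the boundary of $|s_0\sigma|$, so it
extends to $|\Delta[3]|$. By Lemma \ref{lem:approx} with $n=3$, there is
locally a 3-simplex with boundary $\beta$. It fills the same
$\Lambda[3,0]$-horn as $s_0\sigma$, so it equals $s_0\sigma$. Hence
$\tau=\sigma$.

A map of sheaves that is injective and locally surjective is an
isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:paths}]
By means of $b_r$, the projection $X_1\times_\cG X_1\to X_1$ is the base
change of $N_2\to X_1\times_MX_1$ along $g\mapsto(g,s_0\bs g)$. By Lemma
\ref{lem:123}, it is therefore a base change of the horn map
$X_2\to\hom(\Lambda[2,1],X)$. So it is a submersion of manifolds, and it is
\'etale if $X$ is 2-\'etale. By Lemma \ref{lem:rep}, $\pi$ is a good chart,
\'etale if $X$ is 2-\'etale. The maps $\bs\pi=d_0$ and $\bt\pi=d_1$ are
surjective submersions, so $\cG$ is an SLie groupoid. Finally $N$ is a Lie
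2-groupoid by Theorem \ref{thm:nerve}, and $\Phi$ is an isomorphism by
Lemma \ref{lem:low}.
\end{proof}

\section{The one-to-one correspondence}

\begin{defi}[\cite{z06}]\label{def:morita}
A simplicial map $f:Z\to X$ of Lie 2-groupoids is a \emph{1-equivalence} if
$f_0$ is a diffeomorphism, $f_1$ is a surjective submersion, and
\[ Z_2\to\hom(\partial\Delta[2],Z)\times_{\hom(\partial\Delta[2],X)}X_2 \]
is an isomorphism. Lie 2-groupoids $X$ and $X'$ are \emph{1-Morita
equivalent} if there are 1-equivalences $X\leftarrow Z\to X'$.
\end{defi}

\begin{thm}\label{thm:compare}
Let $X$ and $X'$ be nerves of SLie groupoids $\cG$ and $\cG'$. Then $X$ and
$X'$ are 1-Morita equivalent if and only if $\cG$ and $\cG'$ are
isomorphic.
\end{thm}

The proof rests on two lemmas. For a 3-simplex of a nerve we abbreviate
\[ L=\mu_{023}\circ(\mu_{012}\cdot1),\qquad
   R=\mu_{013}\circ(1\cdot\mu_{123}), \]
so that \eqref{eq:tet} reads $L=R\circ a$. The \emph{spine} of the simplex
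is $(g_{01},g_{12},g_{23})$.

\begin{lemma}\label{lem:roof}
Nerves of isomorphic SLie groupoids are 1-Morita equivalent.
\end{lemma}

\begin{proof}
Let $(F,\phi,\phi_0):\cG\to\cG'$ be an isomorphism, and let $(U,\pi,u)$ and
$(U',\pi',u')$ be good charts. Form the manifold
$W=U\times_{F\pi,\cG',\pi'}U'$. Its projections $p,p'$ are surjective
submersions, and it carries a 2-morphism $\theta:\pi'p'\to F\pi p$. The
triple $(u,\phi_0,u')$ defines $w:M\to W$ with $\theta_w=\phi_0$, which
makes both $\pi p$ and $\pi'p'$ good charts. By the definition of the
nerve, the maps
\[ N(\cG,\pi p)\to N(\cG,\pi),\qquad N(\cG',\pi'p')\to N(\cG',\pi') \]
are 1-equivalences. We identify their domains by keeping the edges and
sending
\[ \mu\longmapsto\mu'=\theta^{-1}\circ F\mu\circ\phi\circ(\theta\cdot\theta). \]
This preserves \eqref{eq:norm} by the second line of \eqref{eq:hom}. It
preserves \eqref{eq:tet} by the first line, since naturality gives
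\begin{align*}
L'&=\theta^{-1}\circ FL\circ\phi\circ(\phi\cdot1)\circ
    ((\theta\cdot\theta)\cdot\theta),\\
R'&=\theta^{-1}\circ FR\circ\phi\circ(1\cdot\phi)\circ
    (\theta\cdot(\theta\cdot\theta)).
\end{align*}
It is bijective on triangles because $F$ is fully faithful, so it is an
isomorphism by Lemma \ref{lem:low}.
\end{proof}

\begin{lemma}\label{lem:unique}
Two SLie groupoids with a common nerve are isomorphic.
\end{lemma}

\begin{proof}
Suppose $N(\cG,\pi)\cong N(\cG',\pi')$, and use this isomorphism to
identify the bases, the manifolds $U$ and the maps $u$. For edges
$g,h,k\in U(T)$, it gives a bijection $\sigma\mapsto\sigma'$ from the
arrows $gh\to k$ of $\cG(T)$ to those of $\cG'(T)$. These bijections
commute with pull-back in $T$. They preserve equation \eqref{eq:tet} and
the degenerate triangles $b_l,b_r$. For an arrow $\alpha$ between edges,
define $F\alpha$ by
\[ (\alpha\circ b_r)'=F\alpha\circ b_r. \]
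Then $F$ is bijective on hom-sets, and $F1=1$.

Let $\alpha,\beta,\gamma$ be arrows between edges and let $\sigma,\tau$ be
triangles. Consider the following two boundaries of a 3-simplex. The last
column comes from \eqref{U3} and the naturality of $b_r$ in the first row,
and from \eqref{U2} in the second.
\[
\begin{array}{c|cccc|c}
\text{spine}&\mu_{012}&\mu_{023}&\mu_{123}&\mu_{013}&
 \text{equation \eqref{eq:tet}}\\ \hline
(g,h,e)&\sigma&\gamma\circ b_r&\beta\circ b_r&\tau&
 \gamma\circ\sigma=\tau\circ(1\cdot\beta)\\
(g,e,h)&\alpha\circ b_r&\tau&b_l&\sigma&
 \tau\circ(\alpha\cdot1)=\sigma
\end{array}
\]
The same table holds in $\cG'$. Since \eqref{eq:tet} is preserved, the
first row with $\beta=1$ or $\gamma=1$, together with the second row, gives
\begin{equation}\label{eq:equiv}
(\gamma\circ\sigma)'=F\gamma\circ\sigma',\qquad
(\tau\circ(\alpha\cdot\beta))'=\tau'\circ(F\alpha\cdot F\beta).
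\end{equation}
Taking $\sigma=\alpha\circ b_r$ shows that $F$ preserves composition.

Let $\cU(T)$ be the groupoid with objects $U(T)$ and with the arrows of
$\cG(T)$ between them, and define $\cU'$ likewise. The maps $\cU\to\cG$ and
$\cU'\to\cG'$ are stackifications, and $F:\cU\to\cU'$ is an isomorphism. By
\eqref{eq:univ} it extends to an equivalence $F:\cG\to\cG'$ preserving
$\bs$ and $\bt$, with a natural isomorphism $\pi'g\cong F\pi g$. We use
this isomorphism as an identification, and we let $\phi_0$ be its value at
$g=u$.

Given composable edges $g,h$, there are locally an edge $k$ and an arrow
$\sigma:gh\to k$. Define $\phi:Fg\cdot Fh\to F(gh)$ by
\begin{equation}\label{eq:phi}
F\sigma\circ\phi=\sigma'.
\end{equation}
By the first identity in \eqref{eq:equiv}, $\phi$ does not depend on
$(k,\sigma)$, so the local definitions glue. By the second it is natural in
$g$ and $h$, so it extends to $\cG\times_M\cG$ by \eqref{eq:univ}.

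It suffices to check \eqref{eq:hom} locally and on edges. Its second line
is \eqref{eq:phi} for $\sigma=b_l$ and $\sigma=b_r$. For the first line,
fill horns locally to obtain a 3-simplex with a given spine $(g,h,k)$. By
\eqref{eq:phi} and the naturality of $\phi$,
\[
FL\circ\phi\circ(\phi\cdot1)=L'=R'\circ a
 =FR\circ\phi\circ(1\cdot\phi)\circ a.
\]
Now substitute $FL=FR\circ Fa$ and cancel $FR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
One direction is Lemma \ref{lem:roof}. For the other, let
$f:Z\to N(\cG,\pi)$ be a 1-equivalence, and identify $Z_0$ with $M$. Then
$\pi f_1$ is a good chart with $u=s_0$. Send a simplex $z$ of $Z$ to its
own edges together with the arrows $\mu_{ijk}$ of $f(z)$. This map
$Z\to N(\cG,\pi f_1)$ is an isomorphism in degrees at most $2$ by
Definition \ref{def:morita}, and hence in all degrees. So $Z$ is a nerve of
$\cG$. If $X\leftarrow Z\to X'$ are 1-equivalences, then $Z$ is a nerve of
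both $\cG$ and $\cG'$, and Lemma \ref{lem:unique} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every SLie groupoid has a nerve, by Proposition \ref{prop:good} and Theorem
\ref{thm:nerve}. Every Lie 2-groupoid is a nerve, by Theorem
\ref{thm:paths}. Theorem \ref{thm:compare} now shows both that 1-Morita
equivalence is an equivalence relation and that taking nerves is a
bijection on classes. By the first three results, every W-groupoid has a
2-\'etale nerve and every 2-\'etale Lie 2-groupoid is a nerve of a
W-groupoid. This gives the second statement.
\end{proof}

If both charts in Lemma \ref{lem:roof} are \'etale, then so is $\pi p$.
Hence the \'etale statement is unchanged if the middle term $Z$ of a
1-Morita equivalence is also required to be 2-\'etale.

\section{Comments on the axioms}\label{sec:axioms}

Definition \ref{def:slie} differs in wording from the definition in
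\cite{z06} in two places.

First, \cite{z06} asks that the unit of a W-groupoid be an immersion. This
is automatic. For an \'etale chart $\pi:U\to\cG$, the composite of
$M\times_\cG U\to U$ with $\bs\pi$ is the \'etale projection to $M$, so
$M\times_\cG U\to U$ is an immersion.

Second, the coherence conditions listed there are \eqref{P}, \eqref{U1},
\eqref{U3} and an instance of the naturality of $b_r$, while \eqref{U4} is
asserted in the remark that follows the definition. We count \eqref{U4} as
an axiom, because it does not follow from the listed ones. To see this,
take the group stack $B(\mathbb Z/2)$ and compose $b_l$ with the nontrivial
automorphism. This preserves the listed conditions and violates \eqref{U4}.

Our remaining axiom \eqref{U2} is no further restriction, by an argument of
the kind found in \cite{kel}. Compose the pentagon for $(g,e,e,h)$ with
$1\cdot b_l:g(e(eh))\to g(eh)$. This gives
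\begin{align*}
(1\cdot b_l)\circ a_{g,e,eh}\circ a_{ge,e,h}
&=(1\cdot(b_r\cdot1))\circ a_{g,ee,h}\circ(a_{g,e,e}\cdot1)\\
&=a_{g,e,h}\circ((b_r\cdot1_e)\cdot1_h)\\
&=(b_r\cdot1_{eh})\circ a_{ge,e,h}.
\end{align*}
The first step uses \eqref{P}, \eqref{U1} and \eqref{U4}. The second uses
the naturality of $a$, \eqref{U3}, and the equality
$b_r=b_r\cdot1_e:(ge)e\to ge$, which follows from the naturality of $b_r$.
The third uses the naturality of $a$ again. Cancelling $a_{ge,e,h}$ yields
\eqref{U2} for the pair $(g,eh)$, and hence for the isomorphic pair
$(g,h)$.

\end{document}
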